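\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\allowdisplaybreaks[4]

\begin{document}

\title{$R^2$-corrected Scalar Field Inflation, the ACT Data, and Phantom Transition without a Ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was recently proposed that an $R^2$-corrected tachyon (ghost) scalar field, with a rescaled Einstein-Hilbert term, crosses the phantom divide during inflation and fits the ACT data. We show that both goals are reached with a canonical scalar field and no rescaling, and that the tachyon in fact obstructs the crossing. Let $m$ be the scalaron mass. Without any slow-roll approximation, we prove that for matter obeying the null energy condition there is at most one phantom era while $H\geq 2m/3$. The threshold is sharp, and the result extends to a class of $f(R)$ theories. For a canonical field in a single-well potential, every phantom solution above the threshold crosses the divide exactly once before it falls to the threshold, exits inflation and tends to the Minkowski vacuum. For a tachyon with any potential, a slow-roll phantom era above the threshold never ends. We then show, at leading order in slow roll, that crossing and ACT compatibility are linked. For any number of free massive fields, a spectral index above the Starobinsky value $1-2/N$ forces the trajectory to cross the divide, and for one field the converse holds too. An explicit model, in which the observed modes leave the horizon during the phantom era, gives $n_{\mathcal S}=0.9741$, a running of $+0.0063$, $r=0.0042$ and $w_{eff}=-1.0027$.
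\end{abstract}

\maketitle

\section{Introduction}

An early stage of accelerated expansion \cite{Starobinsky,Guth,Linde} accounts for the flatness and homogeneity of the Universe and for the nearly scale-invariant fluctuations of the cosmic microwave background (CMB) \cite{Planck}. The scalar spectrum is now measured well enough to separate models that were indistinguishable a decade ago, and the Simons Observatory and LiteBIRD \cite{Simons,LiteBIRD} will probe tensor modes at the level predicted by $R^2$ gravity. It is therefore timely to ask which expansion histories are possible during inflation.

One such question, which the DESI results \cite{DESI} have revived for dark energy, is whether the equation of state (EoS) parameter can cross the phantom divide $w=-1$. A minimally coupled scalar field in general relativity cannot do this stably \cite{Vikman}, see also \cite{NOOgr}. Scalar-tensor and $f(R)$ theories can be phantom without containing a ghost \cite{Boisseau,Bamba,Ivanov}. In $f(R)$ gravity, the direction of a crossing in the dark energy sector has been obtained from a local expansion around the crossing time \cite{NOO,NOOT}. The linear analysis of Ref.~\cite{MSY} shows that infinitely many crossings occur near a de Sitter point with a heavy scalaron. Being local or linear, these results do not count the crossings along an inflationary solution.

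The inflationary problem was raised by Odintsov and Oikonomou \cite{OO}. They studied a tachyon scalar field, meaning a field with a negative kinetic term, with an inverse square potential, an $R^2$ correction and an Einstein-Hilbert term multiplied by a constant $\lambda$. From approximate field equations they found that the EoS parameter evolves from $-1.0018$ to $-1/3$, and that the spectrum is viable for $\lambda<1$. The price is a ghost, which destabilizes the vacuum \cite{Cline}, and a change in the strength of gravity. The data to be matched are the ACT constraints \cite{ACT1,ACT2},
\begin{equation}\label{act}
n_{\mathcal S}=0.9743\pm0.0034,\qquad
\alpha_{\mathcal S}\equiv\frac{dn_{\mathcal S}}{d\ln k}=0.0062\pm0.0052,
\end{equation}
together with $r<0.036$ \cite{BICEP}. These values should be read with some care \cite{Ferreira}, but they have prompted many extensions of $R^2$ inflation and related models, see for example \cite{DelGrosso,Cembranos,OOrun,NOOQ}.

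In this article we pursue two aims. The first is to decide, from the exact field equations and for general potentials, when the divide is crossed and how often. We find that the canonical field has the evolution sought in Ref.~\cite{OO}, and that the tachyon does not. The second is to relate the crossing to the data. Here we use $R^2$ gravity with a massive scalar field, whose background goes back to Refs.~\cite{KLS,GMS} and whose perturbations were studied in Refs.~\cite{GMuS,vdB,Mori}. We claim no priority for this model or its slow-roll solution. Our contributions are the exact Results 1--3 below, and the link between the spectral index and the crossing given in Result 4.

\section{Formalism of Scalar Field Inflation with $R^2$ Corrections}

We consider the action
\begin{equation}\label{action}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{1}{2\kappa^2}\left(\lambda R+\frac{R^2}{36M^2}\right)-\frac{\sigma}{2}g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right],
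\end{equation}
with signature $(-+++)$. The field is canonical for $\sigma=1$, and it is the tachyon of Ref.~\cite{OO} for $\sigma=-1$.

The parameter $\lambda>0$ is redundant. The constant rescaling $\tilde g_{\mu\nu}=\lambda g_{\mu\nu}$, $\tilde\phi=\phi/\sqrt\lambda$ turns (\ref{action}) into the same action with $\lambda=1$ and $\tilde V(\tilde\phi)=\lambda^{-2}V(\sqrt\lambda\,\tilde\phi)$. For $V=V_0/\phi^2$ this is just $V_0\to V_0/\lambda^3$, so the dimensionless predictions of (\ref{action}) cannot single out $\lambda<1$. From now on $\lambda=\kappa=1$, and
\begin{equation}\label{f}
f(R)=R+\frac{R^2}{6m^2},\qquad m^2=6M^2 .
\end{equation}

In a flat Friedmann-Robertson-Walker spacetime $R=12H^2+6\dot H$. For any $f(R)$, with $F=f_R$, the field equations are
\begin{align}
3FH^2&=\rho+\tfrac12(RF-f)-3H\dot F,\label{fried}\\
-2F\dot H&=\rho+p+\ddot F-H\dot F,\label{ray}\\
\ddot\phi&+3H\dot\phi+\sigma V_\phi=0,\label{kg}
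\end{align}
where $\rho=\sigma\dot\phi^2/2+V$, $\rho+p=\sigma\dot\phi^2$ and $\dot\rho=-3H(\rho+p)$. As in Ref.~\cite{OO}, the EoS parameter refers to the metric in (\ref{action}),
\begin{equation}
w_{eff}=-1+\tfrac23\epsilon,\qquad \epsilon=-\dot H/H^2 ,
\end{equation}
so a phantom era is a time interval on which $\dot H>0$.

For the model (\ref{f}), Eq.~(\ref{fried}) reads
\begin{equation}\label{fried2}
3H^2+\frac{3}{m^2}\left(2H\ddot H+6H^2\dot H-\dot H^2\right)=\rho .
\end{equation}
Let a prime denote $d/dn$, with $n=\ln a$, and define $x=H^2/m^2$ and $\Omega=\rho/3H^2$. Since $x'=2\dot H/m^2=-2\epsilon x$, Eq.~(\ref{fried2}) is exactly
\begin{equation}\label{xeq}
x''+3x'-\frac{x'^2}{4x}=\Omega-1 .
\end{equation}
This displays the mechanism. When $H\gg m$, the energy density drives the growth rate of $H^2$ instead of fixing $H^2$ itself. The Hubble rate grows while $\rho$ exceeds $3H^2$, even though $\rho$ is decreasing.

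For the phenomenology we need the slow-roll limit of the canonical theory. With $q(\phi)=V/V_\phi$ it is
\begin{equation}\label{sr}
3x'=\Omega-1,\qquad \phi'=-\frac{\Omega}{q},\qquad \Omega=\frac{V}{3m^2x}.
\end{equation}
This limit is controlled. Put $x=L\hat x$, $\phi=\sqrt L\,\hat\phi$, $n=L\hat n$ and $V=LU(\hat\phi)$, where $L$ is of the order of the number of $e$-foldings. For $P_1=d\hat x/d\hat n$ and $P_2=d\hat\phi/d\hat n$, Eqs.~(\ref{xeq}) and (\ref{kg}) give
\begin{equation}\label{tikh}
\frac1L\frac{dP_1}{d\hat n}=-3P_1+\frac{U}{3m^2\hat x}-1+O(L^{-1}),\qquad
\frac1L\frac{dP_2}{d\hat n}=-3P_2-\frac{U_{\hat\phi}}{m^2\hat x}+O(L^{-1}).
\end{equation}
The velocities thus relax exponentially to the values (\ref{sr}). By Tikhonov's theorem \cite{Khalil}, on any compact interval of $\hat n$ with $\hat x>0$, the exact solution differs from the solution of (\ref{sr}) by $O(1/L)$ after this initial transient.

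Equations (\ref{sr}) give $(3x+\int_0^\phi q\,d\phi)'=-1$. For a potential with a vanishing minimum at $\phi=0$, the number of $e$-foldings left until the end of inflation is therefore, at leading order,
\begin{equation}\label{N}
N=3x+\int_0^\phi q\,d\phi .
\end{equation}

The theory has two scalar degrees of freedom, and both fluctuate. In the Einstein frame $F=e^{\sqrt{2/3}\chi}\simeq4x$, the field-space metric is $G_{IJ}d\phi^Id\phi^J=d\chi^2+d\phi^2/F$, and $H_E\simeq H/\sqrt F$. The $\delta N$ formula \cite{SS,Mori} gives
\begin{equation}
\mathcal P_\zeta=\left(\frac{H_E}{2\pi}\right)^2G^{IJ}N_{,I}N_{,J},\qquad
\mathcal P_T=8\left(\frac{H_E}{2\pi}\right)^2 .
\end{equation}
As usual, we assume that the Universe reheats into a single thermal bath. The $e$-foldings of the two frames differ by $\frac12\ln F$, which is of subleading order. From (\ref{N}) we have $N_{,\chi}^2=3F^2/8$ and $N_{,\phi}=q$. Hence, with $D=\frac32x+q^2$ and all quantities taken at horizon exit,
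\begin{equation}\label{obs}
\mathcal P_\zeta=\frac{m^2xD}{4\pi^2},\qquad r=\frac{2}{xD},\qquad
n_{\mathcal S}-1=\frac{\Omega-1}{3x}+\frac{\Omega-1-4\Omega q_\phi}{2D}.
\end{equation}
The running is $\alpha_{\mathcal S}=n_{\mathcal S}'$. It is evaluated using (\ref{sr}) and $\Omega'=-\Omega(\Omega/q^2+x'/x)$.

\section{Canonical and Tachyon Scalar Fields: Exact Conditions for Phantom Crossing}

No slow-roll approximation is made in this section. We begin with a general $f(R)$ of class $C^3$ with $f_{RR}>0$, coupled to arbitrary matter. The scalaron mass is defined by $m_s^2=(F/f_{RR}-R)/3$, and it equals $m^2$ for the model (\ref{f}).

Insert $\ddot F=f_{RR}\ddot R+f_{RRR}\dot R^2$ in Eq.~(\ref{ray}), and use $F/3f_{RR}=m_s^2+4H^2+2\dot H$. This gives
\begin{equation}\label{third}
\dddot H+3H\ddot H+m_s^2\dot H+6\dot H^2+\frac{f_{RRR}}{6f_{RR}}\dot R^2=-\frac{\rho+p}{6f_{RR}} .
\end{equation}
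Now let $\psi=a^{3/2}\dot H$. Then $\dot R=6a^{-3/2}\dot\psi+15H\dot H$, and (\ref{third}) becomes
\begin{equation}\label{psi}
\ddot\psi+b\dot\psi-\left(\tfrac94H^2-m_s^2\right)\psi
=-a^{3/2}\left[\frac32\left(3+25H^2\frac{f_{RRR}}{f_{RR}}\right)\dot H^2+\frac{\rho+p}{6f_{RR}}\right],
\end{equation}
where $b=(f_{RRR}/f_{RR})(\dot R+15H\dot H)$. The sign of the right-hand side limits the number of crossings.

\begin{result}
Suppose that on a time interval
\begin{equation}\label{hyp}
\rho+p\geq0,\qquad m_s^2\leq\tfrac94H^2,\qquad 3f_{RR}+25H^2f_{RRR}\geq0 .
\end{equation}
Then this interval contains at most one phantom era. In particular, for the model (\ref{f}) with a canonical field and any potential, there is at most one phantom era while $H\geq2m/3$. The constant $2/3$ cannot be lowered.
\end{result}

To prove this, suppose that $\psi(t_1)>0$ and $\psi(t_3)>0$, while the minimum of $\psi$ on $[t_1,t_3]$, attained at $t_2$, is not positive. Put $W=e^{B}\dot\psi$ with $\dot B=b$. By (\ref{psi}) and (\ref{hyp}), there is a constant $C$ such that on $[t_2,t_3]$
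\begin{equation}
\dot W\leq C\psi_+,\qquad \dot\psi\leq CW_+ ,
\end{equation}
where the subscript denotes the positive part. Both $\psi_+$ and $W_+$ vanish at $t_2$. By Gronwall's inequality they vanish up to $t_3$, which contradicts $\psi(t_3)>0$.

For sharpness, let $\phi$ rest at a minimum with $V=3H_0^2$, where $0<H_0<2m/3$. Equation (\ref{fried2}) is then a planar system, whose linearization at $H_0$ is $\delta\ddot H+3H_0\,\delta\dot H+m^2\delta H=0$. This is a stable focus, so nearby solutions cross the divide infinitely often. These are the oscillations of Ref.~\cite{MSY}. Result 1 shows that the threshold found there at the linear level also governs the nonlinear evolution, far from any de Sitter point.

We next ask whether the phantom era ends, and whether inflation ends after it. We return to the model (\ref{f}) with $\sigma=1$. We call $V$ a single-well potential if it is of class $C^2$, with $V(0)=0$, $V_{\phi\phi}(0)>0$, $\phi V_\phi>0$ for $\phi\neq0$, and $V\to\infty$ as $|\phi|\to\infty$. Define $E$ by
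\begin{equation}\label{Edef}
\ddot H+3H\dot H+m^2H=\tfrac12m^2E .
\end{equation}
Equations (\ref{third}) and (\ref{fried2}) then take the form
\begin{equation}\label{E}
\dot E=-\frac{6\dot H^2}{m^2}-\dot\phi^2,\qquad
HE=H^2+\frac\rho3+\frac{\dot H^2}{m^2},
\end{equation}
so that $E$ is a Lyapunov function.

\begin{result}
Let $V$ be a single-well potential, and let $H\geq2m/3$, $\dot H>0$ and $\rho>0$ at a time $t_0$. Then the solution exists for all $t\geq t_0$, and $F>0$ throughout. There are times $t_0<t_c<t_e$ such that $H(t_e)=2m/3$ and
\begin{equation}\label{res2}
w_{eff}<-1\quad\text{on }[t_0,t_c),\qquad
0<\epsilon<\frac{m^2}{6H^2}\leq\frac38\quad\text{on }(t_c,t_e].
\end{equation}
The value $w_{eff}=-1/3$ is reached at a finite time after $t_e$, and $H,\dot H,\phi,\dot\phi\to0$ as $t\to\infty$.
\end{result}

We first establish the late-time limit. The density $\rho$ stays positive, because $\rho=0$ means $\phi=\dot\phi=0$, and by uniqueness this would hold at all times. The second of Eqs.~(\ref{E}) then shows that $H$ cannot vanish, and that
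\begin{equation}\label{bounds}
0<H\leq E\leq E(t_0),\qquad |\dot H|\leq mE,\qquad \rho\leq3HE .
\end{equation}
Thus $(H,\dot H,E,\phi,\dot\phi)$ is a bounded solution of the regular system formed by (\ref{kg}), (\ref{Edef}) and the first of (\ref{E}), and it exists for all $t\geq t_0$. By LaSalle's invariance principle \cite{Khalil}, $\dot H=\dot\phi=0$ identically on its limit set. There (\ref{kg}) gives $\phi=0$, and (\ref{Edef}) gives $E=2H$. The second of (\ref{E}) becomes $2H^2=H^2$, so $H=E=0$.

The function $F$ is positive at $t_0$, since $R>0$ there. At a zero of $F$, Eq.~(\ref{fried}) would give $3H\dot F=\rho+R^2/12m^2>0$. Hence $F$ cannot reach zero from above.

Let $t_e$ be the first time after $t_0$ at which $H=2m/3$. By Result 1, the phantom times in $[t_0,t_e]$ form an interval $[t_0,t_c)$, and $t_c<t_e$. On $[t_c,t_e]$ we have $\psi\leq0$, so (\ref{psi}), in which now $b=0$, shows that $\psi$ is concave. Moreover $\psi(t_c)=0$ and $\dot\psi(t_c)\leq0$. A second zero would make $\psi$ vanish on an interval. By (\ref{psi}), $\dot\phi$ would vanish there too, which forces $\phi=0$ and $\rho=0$. Therefore $\epsilon>0$ on $(t_c,t_e]$. Next, (\ref{xeq}) gives $x''+3x'>-1$, and $x'=0$ at $t_c$. It follows that $x'>-1/3$, which is the upper bound in (\ref{res2}).

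It remains to show that the acceleration stops. Define $J=E+3(H\dot H+H^3)/m^2+\phi\dot\phi/2$. Equations (\ref{kg}), (\ref{Edef}) and (\ref{E}) give
\begin{equation}
\dot J=-\tfrac32HE+\left(V-\tfrac12\phi V_\phi\right)-\tfrac32H\phi\dot\phi .
\end{equation}
At late times $\phi^2+\dot\phi^2=O(\rho)=O(HE)$ and $V-\phi V_\phi/2=o(\phi^2)$. Together with (\ref{bounds}), this gives $J=E(1+o(1))$ and $\dot J=-(\frac32+o(1))HJ$. Hence $J=O(a^{-5/4})$. Since $\dot a\leq aE$, we obtain $\dot a\to0$ if $a$ is unbounded, and the same holds trivially if $a$ is bounded. So $\ddot a$, which is positive at $t_e$, must become negative. This completes the proof.

The initial data of Result 2 contain an open set, and (\ref{tikh}) shows that the phantom era can last arbitrarily many $e$-foldings. The canonical theory therefore realizes the whole sequence from $w_{eff}<-1$ to $w_{eff}=-1/3$. The tachyon theory behaves in the opposite way.

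\begin{result}
Let $\sigma=-1$ in the model (\ref{f}), with any potential. Suppose that at one instant $H\geq2m/3$, $\epsilon<0$ and
\begin{equation}\label{crit}
\Omega\geq(1+|\epsilon|)^{4/3}.
\end{equation}
Then $w_{eff}<-1$ for as long as the solution exists. Condition (\ref{crit}) holds automatically if $\epsilon'/\epsilon\geq-3/2$ at that instant, and hence in any slow-roll phantom era with $H\geq 2m/3$.
\end{result}

We start with the last statement. For $\epsilon<0$, Eq.~(\ref{xeq}) reads $\Omega-1=x|\epsilon|(6+2\epsilon'/\epsilon+3|\epsilon|)$. If $x\geq4/9$ and $\epsilon'/\epsilon\geq-3/2$, this is at least $\frac43(|\epsilon|+\epsilon^2)$. That implies (\ref{crit}), because $(1+|\epsilon|)^{4/3}\leq1+\frac43|\epsilon|+\frac29\epsilon^2$.

For the main statement we use $y=H^{3/2}$, in terms of which (\ref{xeq}) becomes
\begin{equation}\label{yeq}
y''+3y'=\frac{m^2}{4}\left(\rho\,y^{-5/3}-3y^{-1/3}\right).
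\end{equation}
Let the hypotheses hold at $n_0$, and suppose that $y'$ first vanishes at $n_c>n_0$, where $H=H_c$ and $y=y_c$. There $y''\leq0$, so $\rho(n_c)\leq3H_c^2$. The energy density of a tachyon does not decrease, and thus $\rho\leq3H_c^2$ on all of $[n_0,n_c]$.

Put $\Delta=y_c-y$ and $I=\int_n^{n_c}y'^2dn$. Multiplying (\ref{yeq}) by $y'>0$ and integrating from $n$ to $n_c$, we find
\begin{equation}\label{energy}
3I-\frac{y'^2}{2}\leq\frac{9m^2}{8}\frac{(H_c-H)^2}{H}\leq\frac98\Delta^2 .
\end{equation}
The last step uses $\Delta\geq\frac32H^{1/2}(H_c-H)$ and $H\geq2m/3$. The function $K=I-\frac34\Delta^2$ therefore obeys
\begin{equation}
y'^2-\tfrac94\Delta^2\geq6K,\qquad K'=-y'\left(y'-\tfrac32\Delta\right).
\end{equation}
Wherever $K>0$, we thus have $y'>\frac32\Delta$ and $K'<0$. The Cauchy-Schwarz inequality gives $\Delta^2\leq(n_c-n)I$, so $K>0$ just before $n_c$. Going backwards in time $K$ can then only grow, and so $y'>\frac32\Delta$ at $n_0$. Since $y'=\frac32|\epsilon|y$, this means that at $n_0$
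\begin{equation}
(1+|\epsilon|)^{4/3}>\frac{H_c^2}{H^2}\geq\Omega ,
\end{equation}
which contradicts (\ref{crit}). This completes the proof.

Result 3 applies to the example for which Ref.~\cite{OO} reports a crossing, namely $V=V_0/\phi^2$ with $V_0=4.4\times10^{-9}$, $M=6\times10^{-9}$ and $\lambda=1/2$. In the variables of that work, its relation $3\lambda H^2\simeq V$ gives
\begin{equation}
x=\frac{H^2}{6\lambda M^2}\simeq\frac{2.7\times10^7}{\phi^2},
\end{equation}
which is far above $4/9$ for the field values $\phi<10^2$ involved. No exact solution with such a slow-roll phantom start reaches $w_{eff}=-1$. The discrepancy can be traced. The approximate Raychaudhuri equation of Ref.~\cite{OO} retains the $\dot H^2$ term of (\ref{third}) but omits $H\ddot H$. The root chosen there, in its Eq.~(19), is never negative, and a sign change of $\dot H$ appears only after this root is replaced by a truncated Taylor series.

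\section{$R^2$-corrected Massive Scalar Field Inflation: Phenomenology and Phantom Crossing}

We now confront the canonical theory with the data, at leading order in slow roll. Consider first any number of free fields, not all zero,
\begin{equation}
V=\tfrac12\sum_i\mu_i^2\phi_i^2 .
\end{equation}
Define $\gamma_i=2\mu_i^2/m^2$, $s_i=\phi_i^2/4$, $S=\sum_is_i$ and $X=3x$, so that $\Omega=\sum_i\gamma_is_i/X$. In the time variable $\theta$ given by $dn=X\,d\theta$, the slow-roll equations are linear,
\begin{equation}\label{lin}
\frac{ds_i}{d\theta}=-\gamma_is_i,\qquad \frac{dX}{d\theta}=\sum_i\gamma_is_i-X .
\end{equation}
They give $N=X+S$ and $dS/dN=\Omega$. Each field adds $s_i$ to $D$ in (\ref{obs}), so with $\xi=S/N$ we obtain
\begin{equation}\label{spec}
\mathcal P_\zeta=\frac{m^2(N^2-S^2)}{24\pi^2},\qquad
r=\frac{12}{N^2(1-\xi^2)},\qquad
n_{\mathcal S}=1-\frac2N+\frac2N\,\frac{\xi(\Omega-\xi)}{1-\xi^2}.
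\end{equation}
The Starobinsky predictions are recovered when the fields vanish. The spectral index exceeds the Starobinsky value precisely when $\Omega>\xi$, and this inequality has a dynamical meaning.

\begin{result}
At leading order in slow roll, for any number of free fields with any masses, $n_{\mathcal S}>1-2/N$ implies that the slow-roll trajectory has a phantom era and crosses the phantom divide exactly once. For a single field, the trajectory crosses the divide if and only if $n_{\mathcal S}>1-2/N$.
\end{result}

To see this, note that $e^\theta(X-\sum_i\gamma_is_i)$ has the positive derivative $e^\theta\sum_i\gamma_i^2s_i$. There is therefore at most one crossing, and it leads out of the phantom era. Since $X\to0$ in the future, every phantom era ends in such a crossing.

Suppose now that the trajectory is never phantom, and let the pivot scale exit at $\theta=0$. Then $X\geq\sum_i\gamma_is_i>0$, so the trajectory extends to $\theta\to-\infty$. Integrating (\ref{lin}) gives, at the pivot,
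\begin{equation}\label{Xbound}
X\geq\sum_i\gamma_is_i\int_{-\infty}^0e^{(1-\gamma_i)\theta}d\theta=\sum_i\frac{\gamma_is_i}{1-\gamma_i}.
\end{equation}
In particular, $\gamma_i<1$ for every nonzero field. By the Cauchy-Schwarz inequality,
\begin{equation}
(X+S)\sum_i(1-\gamma_i)s_i\geq\sum_i\frac{s_i}{1-\gamma_i}\,\sum_j(1-\gamma_j)s_j\geq S^2 .
\end{equation}
The left-hand side is $N(S-\Omega X)$. Hence $N\Omega X\leq S(N-S)=SX$, that is $\Omega\leq\xi$, and $n_{\mathcal S}\leq1-2/N$.

Conversely, for one field $\Omega\leq\xi$ is equivalent to $(1-\gamma)X\geq\gamma s$. Then $\gamma<1$, and the solution of (\ref{lin}) is $X=Ce^{-\theta}+\gamma s/(1-\gamma)$ with $C\geq0$. So $X>\gamma s$ at all times and there is no phantom era. This completes the proof.

For $N\leq60$, the whole $1\sigma$ range of (\ref{act}) lies above $1-2/N$. In this class of models the ACT spectral index therefore requires a trajectory that crosses the phantom divide.

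For one field we can also say when the crossing happens. Define $\nu=N(1-n_{\mathcal S})/2$. Then (\ref{spec}) gives
\begin{equation}\label{Om}
\Omega-\xi=\frac{(1-\nu)(1-\xi^2)}{\xi},\qquad
1-\Omega=\frac{(1-\xi)[\nu(1+\xi)-1]}{\xi}.
\end{equation}
Since $1+w_{eff}=(1-\Omega)/3X$, the EoS parameter at the pivot is fixed by the observables,
\begin{equation}\label{wobs}
1+w_{eff}=\frac{\nu(1+\xi)-1}{3N\xi},\qquad \xi=\sqrt{1-\frac{12}{N^2r}} .
\end{equation}
For $1/2<\nu<1$, the pivot scale thus exits during the phantom era if and only if
\begin{equation}\label{window}
\frac{12}{N^2}<r<\frac{3(1-n_{\mathcal S})^2}{N(1-n_{\mathcal S})-1}.
\end{equation}
For $n_{\mathcal S}=0.9743$ and $N=55$, this is $0.0040<r<0.0048$.

For larger $r$ the crossing precedes the exit of the pivot, but not by much. Along a trajectory, $d\xi/d\ln N=\Omega-\xi=\xi[\gamma/(1-\xi)-1]$, which is positive and increases with $\xi$. The crossing occurs at
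\begin{equation}
\xi_c=\frac{1}{1+\gamma}=\frac{\xi}{\xi+\Omega(1-\xi)} .
\end{equation}
Because $\Omega>\xi$, we have $\xi_c\leq1/(2-\xi)\leq(1+\xi)/2$. Using (\ref{Om}) and maximizing over $\xi$, the number $N_c$ of $e$-foldings left at the crossing obeys
\begin{equation}\label{Nc}
\ln\frac{N_c}{N}\leq\frac{\xi_c-\xi}{\Omega-\xi}
=\frac{\xi_c}{1+\xi}\,\frac{(1-\xi)[\nu(1+\xi)-1]}{1-\nu}
\leq\frac{(2\nu-1)^2}{8\nu(1-\nu)} .
\end{equation}
For the same $n_{\mathcal S}$ and $N$, this gives $N_c-N<6$. Whatever the mass of the field, the phantom era cannot end much before the largest observable scales leave the horizon.

As an example, take $\mu^2=2m^2$, so that $\gamma=4$, and let $\xi=1/4$ at the pivot. Then $\Omega=4/3$ and
\begin{equation}\label{bench}
n_{\mathcal S}=1-\frac{64}{45N},\qquad r=\frac{64}{5N^2},\qquad w_{eff}=-1-\frac{4}{27N}.
\end{equation}
For $50\leq N\leq60$ the spectral index runs from $0.9716$ to $0.9763$, entirely within the $1\sigma$ range of (\ref{act}). We fix $N=55$, so that $x=s=55/4$ and $\phi_*=\sqrt{55}$ at the pivot. The amplitude $\mathcal P_\zeta=2.1\times10^{-9}$ then requires $m=1.32\times10^{-5}$.

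With $u=e^{-\theta}$, the trajectory through this point is
\begin{equation}
s=\frac{55}{4}u^4,\qquad X=\frac{55}{12}\left(13u-4u^4\right).
\end{equation}
The crossing, $X=4s$, occurs at $u^3=13/16$, where $N_c=52.1$. This is $2.9$ $e$-foldings after the exit of the pivot. Six $e$-foldings before that exit, at $u\simeq1.166$, we have $x\simeq11.9$ and $w_{eff}\simeq-1.017$. The slow-roll phantom era thus covers the scales from the present horizon to $k\simeq0.9\,\mathrm{Mpc}^{-1}$, for a pivot at $0.05\,\mathrm{Mpc}^{-1}$. Also $s/X\to0$ afterwards, so the field relaxes to its minimum before inflation ends.

The running of this example is $\alpha_{\mathcal S}=-0.0026$, which is $1.7\sigma$ below the value in (\ref{act}). A modulation of the potential can change the running, as is known for single-field models \cite{KT}. We choose one that leaves the other observables untouched,
\begin{equation}\label{mod}
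V(\phi)=55\,m^2\exp\int_{\phi_*}^{\phi}\frac{d\varphi}{q(\varphi)},\qquad
q(\phi)=\frac\phi2+\delta\,\ell\left(1-\cos\frac\phi\ell\right),\qquad
\ell=\frac{\phi_*}{2\pi},
\end{equation}
with $0\leq\delta<1/2$. The case $\delta=0$ is the massive model above. Since $q_\phi=\frac12+\delta\sin(\phi/\ell)>0$, the function $q$ vanishes only at the origin. The difference $1/q-2/\phi$ is analytic there and is $O(\phi^{-2})$ at infinity. Hence $V$ extends to an analytic single-well potential on the whole line, and Result 2 applies to it.

At $\phi_*$, the values of $V$, $q$ and $q_\phi$ do not depend on $\delta$. Keeping $x=55/4$, we therefore retain the same $\mathcal P_\zeta$, $n_{\mathcal S}$, $r$ and $w_{eff}$. The running depends on $\delta$ only through the term $2\Omega^2q_{\phi\phi}/qD$ that arises on differentiating (\ref{obs}). With $q_{\phi\phi}/q=4\pi\delta/55$ and $D=275/8$, and using (\ref{N}), we get
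\begin{equation}
\alpha_{\mathcal S}=-0.00258+0.02363\,\delta,\qquad N=55\left(1+\frac{\delta}{2\pi}\right).
\end{equation}
The running is within $1\sigma$ of (\ref{act}) for all $0.16\leq\delta<1/2$. For $\delta=3/8$ we obtain
\begin{equation}\label{final}
n_{\mathcal S}=0.9741,\qquad \alpha_{\mathcal S}=0.0063,\qquad r=0.0042,\qquad N=58.3,\qquad w_{eff}=-1.0027 .
\end{equation}
Both central values in (\ref{act}) are thus reproduced by modes that leave the horizon in a ghost-free phantom era, with $\lambda=1$.

Finally, let us check the approximations at the pivot. We have $F\simeq4x=55$, $|\epsilon|=0.004$, $V_{\phi\phi}/3H^2=0.048$ and $\dot\phi^2/2V=0.016$, so the slow-roll expansion is under control. The first neglected terms in $n_{\mathcal S}$ are of second order, like the running itself, and can be comparable to the ACT error. The digits in (\ref{final}) are those of the leading-order formulas, and we have not performed a likelihood analysis.

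\section{Conclusions}

We have studied phantom divide crossing during inflation in $R^2$-corrected scalar field theory, starting from the exact field equations. With a canonical field there is at most one phantom era while $H\geq2m/3$, and this threshold is optimal. For every single-well potential, that era ends in a single crossing, inflation ends afterwards, and the solution tends to the Minkowski vacuum. With a tachyon, a slow-roll phantom era above the threshold never ends. The evolution proposed in Ref.~\cite{OO} therefore does occur in this framework, but for the opposite sign of the kinetic term, and the rescaling of the Einstein-Hilbert term plays no role in it.

We also found that, for free massive fields, the two questions asked in Ref.~\cite{OO} are not independent. A spectral index above the Starobinsky value requires a trajectory that crosses the divide. For one field, Eq.~(\ref{wobs}) determines the EoS parameter from $n_{\mathcal S}$, $r$ and $N$, so a precise measurement of $r$ would tell whether the pivot scale left the horizon in a phantom era. A modulated potential reproduces the positive ACT running as well.

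The crossing is a property of the Jordan-frame metric, to which the scalar field is minimally coupled. The Einstein-frame Hubble rate of the canonical theory never increases, so the tensor spectrum is not blue. The statements about spectra hold at leading order in slow roll, and the parameter $\xi$ is an initial condition that the theory does not predict. A second-order calculation of the spectra, together with a definite reheating history, would be needed to sharpen the window (\ref{window}).

\begin{thebibliography}{99}

\bibitem{Starobinsky} A.~A.~Starobinsky, Phys. Lett. B {\bf 91} (1980) 99.
\bibitem{Guth} A.~H.~Guth, Phys. Rev. D {\bf 23} (1981) 347.
\bibitem{Linde} A.~D.~Linde, Phys. Lett. B {\bf 108} (1982) 389.
\bibitem{Planck} Y.~Akrami {\it et al.} [Planck], arXiv:1807.06211.
\bibitem{Simons} M.~H.~Abitbol {\it et al.} [Simons Observatory], arXiv:1907.08284.
\bibitem{LiteBIRD} E.~Allys {\it et al.} [LiteBIRD], arXiv:2202.02773.
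\bibitem{DESI} M.~Abdul Karim {\it et al.} [DESI], arXiv:2503.14738.
\bibitem{Vikman} A.~Vikman, Phys. Rev. D {\bf 71} (2005) 023515.
\bibitem{NOOgr} S.~Nojiri, S.~D.~Odintsov and V.~K.~Oikonomou, arXiv:2601.21356.
\bibitem{Boisseau} B.~Boisseau, G.~Esposito-Far\`ese, D.~Polarski and A.~A.~Starobinsky, Phys. Rev. Lett. {\bf 85} (2000) 2236.
\bibitem{Bamba} K.~Bamba, C.~Q.~Geng, S.~Nojiri and S.~D.~Odintsov, Phys. Rev. D {\bf 79} (2009) 083014.
\bibitem{Ivanov} M.~M.~Ivanov and A.~V.~Toporensky, arXiv:1112.4194.
\bibitem{NOO} S.~Nojiri, S.~D.~Odintsov and V.~K.~Oikonomou, Phys. Rev. D {\bf 112} (2025) 104035, arXiv:2506.21010.
\bibitem{NOOT} S.~Nojiri, S.~D.~Odintsov, V.~K.~Oikonomou and O.~Trivedi, arXiv:2611.27228.
\bibitem{MSY} H.~Motohashi, A.~A.~Starobinsky and J.~Yokoyama, JCAP {\bf 06} (2011) 006, arXiv:1101.0744.
\bibitem{OO} S.~D.~Odintsov and V.~K.~Oikonomou, ``$\mathcal R^2$-corrected Tachyon Scalar Field Inflation, the ACT Data, and Phantom Transition,'' arXiv:2601.21364.
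\bibitem{Cline} J.~M.~Cline, S.~Jeon and G.~D.~Moore, Phys. Rev. D {\bf 70} (2004) 043543.
\bibitem{ACT1} T.~Louis {\it et al.} [ACT], arXiv:2503.14452.
\bibitem{ACT2} E.~Calabrese {\it et al.} [ACT], arXiv:2503.14454.
\bibitem{BICEP} P.~A.~R.~Ade {\it et al.} [BICEP/Keck], Phys. Rev. Lett. {\bf 127} (2021) 151301.
\bibitem{Ferreira} E.~G.~M.~Ferreira, E.~McDonough, L.~Balkenhol, R.~Kallosh, L.~Knox and A.~Linde, arXiv:2507.12459.
\bibitem{DelGrosso} L.~Del Grosso, A.~Urbano and M.~Ziccolella, arXiv:2607.09808.
\bibitem{Cembranos} J.~A.~R.~Cembranos, J.~Luque and J.~Rubio, arXiv:2607.15354.
\bibitem{OOrun} S.~D.~Odintsov and V.~K.~Oikonomou, arXiv:2605.17813.
\bibitem{NOOQ} S.~Nojiri, S.~D.~Odintsov and V.~K.~Oikonomou, arXiv:2609.23511.
\bibitem{KLS} L.~A.~Kofman, A.~D.~Linde and A.~A.~Starobinsky, Phys. Lett. B {\bf 157} (1985) 361.
\bibitem{GMS} S.~Gottl\"ober, V.~M\"uller and A.~A.~Starobinsky, Phys. Rev. D {\bf 43} (1991) 2510.
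\bibitem{GMuS} S.~Gottl\"ober, J.~P.~M\"ucket and A.~A.~Starobinsky, Astrophys. J. {\bf 434} (1994) 417.
\bibitem{vdB} C.~van de Bruck and L.~E.~Paduraru, arXiv:1505.01727.
\bibitem{Mori} T.~Mori, K.~Kohri and J.~White, arXiv:1705.05638.
\bibitem{Khalil} H.~K.~Khalil, {\it Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Chapters 4 and 11.
\bibitem{SS} M.~Sasaki and E.~D.~Stewart, Prog. Theor. Phys. {\bf 95} (1996) 71.
\bibitem{KT} T.~Kobayashi and F.~Takahashi, JCAP {\bf 01} (2011) 026.

\end{thebibliography}

\end{document}
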